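\documentclass[a4paper,abstract,11pt]{scrartcl}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\bad}{bad}
\DeclareMathOperator{\Inf}{Inf}

\title{Logarithmic Thresholds for\\ Linearly-Ordered Colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a satisfiable instance of 1-in-3-SAT, an algorithm of H{\aa}stad, Martinsson, Nakajima and \v{Z}ivn\'y finds a linearly-ordered (LO) colouring that is valid on all but a $\delta$ fraction of the clauses and uses $\frac12\log_2(1/\delta)+O(1)$ colours. We show that the logarithm is necessary. For almost satisfiable instances we determine the threshold together with its leading constant: $(\frac12+o(1))\log_2(1/\delta)$ colours suffice, and using fewer is NP-hard. For satisfiable instances the threshold is $\Theta(\log(1/\delta))$, assuming the Rich 2-to-1 Conjecture. The satisfiable case needs a dictatorship test without noise for a predicate that embeds into the integers. We analyse it by showing that LO colourings can be smoothed. As an application, we obtain conditional hardness of LO colouring with $\Omega(\log\Delta)$ colours in hypergraphs of maximum degree $\Delta$. We also prove, unconditionally, that semidefinite and integer programming together have a gap of $\Omega(\log n)$ colours.
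\end{abstract}

\section{Introduction}

\emph{Approximate colouring} asks how many colours an efficient algorithm needs on an input that is promised to be colourable with few. For graphs, the known algorithms use polynomially many. The problem studied here is unusual in that logarithmically many are enough.

A \emph{linearly-ordered} (LO) $k$-colouring of a 3-uniform hypergraph assigns colours from $[k]$ to the vertices so that the largest colour of each edge occurs in it exactly once. An LO 2-colouring is a solution to monotone 1-in-3-SAT. Barto, Battistelli and Berg~\cite{BBB} asked about the complexity of finding an LO $k$-colouring of an LO 2-colourable hypergraph. On $n$ vertices, Nakajima and \v{Z}ivn\'y~\cite{NZ} achieved $\tilde O(n^{1/3})$ colours, and Louis, Newman and Ray~\cite{LNR} achieved $\tilde O(n^{1/5})$. H{\aa}stad, Martinsson, Nakajima and \v{Z}ivn\'y~\cite{HMNZ} reached $\log_2 n$ colours, and also $2+\frac12\log_2 m$ colours when there are $m$ edges. Bedert, Nakajima, Okrasa and \v{Z}ivn\'y~\cite{BNOZ} introduced strong sparsification, used it to reduce $m$ to $O(n^{2-\eps})$, and so obtained $0.999\log_2 n$ colours.

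The bound of~\cite{BNOZ} is a product of two quantities. One is the exponent of sparsification, which they show cannot go below $1.725\ldots$\,. The other is the \emph{rate} of the colouring algorithm: each new colour divides the fraction of unfinished edges by four. The rate is the source of the logarithm, and an algorithm with super-exponential decay would use $o(\log n)$ colours. In the present article we ask whether the rate can be improved.

Earlier lower bounds do not address this question. Krokhin and Vagnozzi~\cite{KV} proved that finding an LO 3-colouring of an LO 2-colourable hypergraph is NP-hard. Banakh, Barsukov and Nakajima~\cite{BBN} proved hardness for every constant number of colours under the Rich 2-to-1 Conjecture, but for LO $\ell$-colourable inputs with $\ell\ge3$. Their method needs a connectivity property that the 1-in-3 relation lacks.

\begin{definition}
A triple of colours is \emph{bad} if its maximum occurs at least twice. A \emph{weighted hypergraph} $H$ is a probability distribution on triples of vertices. The \emph{loss} of a colouring is the probability that a random triple receives a bad triple of colours, and $\loss_k(H)$ is the least loss of a colouring with $k$ colours.
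\end{definition}

Our main result says that the loss cannot decay faster than exponentially in $k$.

\begin{theorem}[\textbf{Main}]\label{thm:main}
Fix $k\ge2$.
\begin{enumerate}[label=(\alph*)]
\item For every $\eps>0$, it is NP-hard to distinguish $\loss_2(H)\le\eps$ from $\loss_k(H)\ge(\frac49-\eps)4^{-k}$.
\item Assuming the Rich 2-to-1 Conjecture, it is NP-hard to distinguish $\loss_2(H)=0$ from $\loss_k(H)\ge\frac1{10}16^{-k}$.
\end{enumerate}
\end{theorem}

Part (a) uses the recently announced Unique Games Theorem~\cite{UG}. Both parts have algorithmic counterparts. The second is the algorithm of~\cite{HMNZ}, stopped early.

\begin{theorem}\label{thm:alg}
Fix $k\ge2$. There are randomised polynomial-time algorithms that find a $k$-colouring with expected loss
\begin{enumerate}[label=(\alph*)]
\item $O(k4^{-k})$ when $\loss_2(H)\le\eps_k$, where $\eps_k>0$ and the implied constant is absolute;
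\item at most $4^{2-k}$ when $\loss_2(H)=0$.
\end{enumerate}
\end{theorem}

Thus, for almost satisfiable instances, the number of colours needed to achieve loss $\delta$ is $\frac12\log_2(1/\delta)+O(\log\log(1/\delta))$. For satisfiable instances it lies, conditionally, between $\frac14\log_2(1/\delta)-O(1)$ and $\frac12\log_2(1/\delta)+O(1)$. In particular, the conditional hardness of~\cite{BBN} extends to $\ell=2$.

The main technical ingredient concerns colourings of the subsets of $[N]$. A \emph{random partition} $(x,y,z)$ puts each element of $[N]$ into one of three parts, uniformly and independently. Let $\Delta_k$ be the set of probability distributions on $[k]$. For $\alpha,\beta,\gamma\in\Delta_k$, let $\bad(\alpha,\beta,\gamma)$ be the probability that independent samples from them form a bad triple. Influences are defined in Section~\ref{sec:low}.

\begin{theorem}\label{thm:low}
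For every $k$ and $\eta>0$ there are $D$ and $\tau>0$ such that the following holds for all $N$. If $q:\{0,1\}^N\to\Delta_k$ has $\Inf_i^{\le D}(q_c)\le\tau$ for all $i\in[N]$ and $c\in[k]$, then a random partition satisfies
\[
\E\,\bad(q(x),q(y),q(z))\ \ge\ \tfrac49\,16^{-k}-\eta .
\]
\end{theorem}

No noise is applied to $x,y,z$, and this is the difficulty. Every weighted sum of the coordinates, in every abelian group, satisfies an exact linear equation on $(x,y,z)$. Hence functions of high degree cannot be discarded; indeed, the algorithm of~\cite{HMNZ} is built from them. The framework of Braverman, Khot, Lifshitz and Minzer~\cite{BKLM} requires a connected distribution, and the mixed invariance principle of Bhangale, Khot and Minzer~\cite{BhKM} is for distributions with no embedding into $\mathbb Z$. We do not describe the high-degree part at all. We show instead that the local \emph{densities} of the colours obey a sumset inequality, and that this inequality lets us read off a new LO colouring from the low-degree part alone.

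We also show, in Section~\ref{sec:gap}, that some $n$-vertex hypergraphs need more than $\frac13\log_2n$ colours although both the semidefinite and the integer relaxation of 1-in-3-SAT are feasible on them.

Our results fall short of a complete answer in two ways. First, $k$ is a constant in Theorem~\ref{thm:main}, so we do not prove that $\Omega(\log n)$ colours are NP-hard. Second, the satisfiable case rests on an open conjecture and leaves a factor of two in the number of colours.

\paragraph{Application}
Theorem~\ref{thm:main} gives a logarithmic lower bound for colouring \emph{all} edges, in terms of the degree.

\begin{corollary}\label{cor:deg}
Assume the Rich 2-to-1 Conjecture. For all large $\Delta$, it is NP-hard under randomised reductions to find an LO $((\frac14-o(1))\log_2\Delta)$-colouring of an LO 2-colourable 3-uniform hypergraph of maximum degree $\Delta$.
\end{corollary}

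We prove soundness in Theorem~\ref{thm:main} even for \emph{fractional} colourings. These assign an element of $\Delta_k$ to each vertex, and their loss is the average of $\bad$. So vertices may be replaced by copies without harming soundness.\footnote{For the same reason, triples with repeated vertices are harmless. Take $L$ copies of each vertex and discard the triples that use a copy twice. This changes the loss by $O(1/L)$.}

\begin{proof}[Proof of Corollary~\ref{cor:deg}]
Let $\delta=16^{-k}/10$, and let $H$ be an $n$-vertex instance from Theorem~\ref{thm:main}(b). Let $d(v)$ be the probability that a random position of a random triple holds $v$. Put $L=\lceil1000/\delta\rceil$, $M=Ln$ and $C=\lceil32\delta^{-1}\ln k\rceil$. Give $v$ exactly $\lceil d(v)M\rceil+L$ copies, so that there are at most $3M$ copies in all. Sample $m=CM$ triples from $H$, choosing a uniformly random copy in each position. Delete the edges that repeat a copy or meet a copy of degree above $18C$. LO 2-colourability is preserved.

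Now take a NO instance. By a Chernoff bound, a fixed colouring has fewer than $\delta m/2$ bad sampled edges with probability at most $e^{-\delta m/8}\le k^{-4M}$. There are at most $k^{3M}$ colourings. Each copy has expected degree at most $3C$, so an edge is deleted with probability at most $3/L+3\cdot2^{-18C}\le\delta/250$. Hence, with probability at least $0.9$, every $k$-colouring is bad on some surviving edge. The maximum degree is at most $18C=O(16^k\log k)$.
\end{proof}

\paragraph{Paper structure}
Theorem~\ref{thm:low} is proved in Section~\ref{sec:low}, Theorem~\ref{thm:main} in Section~\ref{sec:red}, and Theorem~\ref{thm:alg} in Section~\ref{sec:alg}. Section~\ref{sec:gap} contains the lower bound for relaxations.

\section{Low-influence colourings}\label{sec:low}

We identify subsets of $[N]$ with points of $\{0,1\}^N$. Norms and inner products refer to the measure in which the bits are independent and equal to $1$ with probability $1/3$. Let $\xi_i(x)=(3x_i-1)/\sqrt2$. The products $\chi_S=\prod_{i\in S}\xi_i$ form an orthonormal basis. For $f=\sum_S\hat f(S)\chi_S$, write
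\[
f^{\le D}=\sum_{|S|\le D}\hat f(S)\chi_S,\qquad \Inf_i^{\le D}(f)=\sum_{S\ni i,\ |S|\le D}\hat f(S)^2 .
\]
If $q_1,\dots,q_k\ge0$ and $\sum_cq_c\le1$ pointwise, then $\sum_c\|q_c\|^2\le1$, and so
\begin{equation}\label{eq:total}
\sum_{i,c}\Inf_i^{\le D}(q_c)\le D .
\end{equation}
Let $\Pi:\R^k\to\Delta_k$ be the nearest-point map, which is 1-Lipschitz. For $\alpha\in\Delta_k$, put $\alpha_{\ge c}=\sum_{a\ge c}\alpha_a$ and $\alpha_{>c}=\sum_{a>c}\alpha_a$.

The Gaussian analogue of a random partition is a triple $(X,Y,Z)$ of vectors in $\R^N$. The triples $(X_i,Y_i,Z_i)$ are independent centred Gaussians, with variances $1$ and pairwise covariances $-1/2$. These are also the second moments of $(\xi_i(x),\xi_i(y),\xi_i(z))$. We use the invariance principle of Mossel, O'Donnell and Oleszkiewicz~\cite{MOO}, in the vector-valued form of Mossel~\cite{Mos}, as extended to Lipschitz test functions by Isaksson and Mossel~\cite{IM}. Applied to the uniform three-point space, it gives the following.

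\begin{theorem}[Invariance principle]\label{thm:inv}
For every $k$, $D$, $\eta>0$ and Lipschitz $\Gamma:(\R^k)^3\to\R$, there is $\tau>0$ such that the following holds for all $N$. Let $Q=(Q_1,\dots,Q_k)$ be multilinear polynomials in $\xi_1,\dots,\xi_N$, each of degree at most $D$ and norm at most $1$, with all influences at most $\tau$. Then
\[
\bigl|\E\,\Gamma(Q(x),Q(y),Q(z))-\E\,\Gamma(Q(X),Q(Y),Q(Z))\bigr|\le\eta,
\]
where $Q(X)$ is obtained by substituting $X_i$ for $\xi_i$.
\end{theorem}

We first treat colourings of Gaussian space, where we obtain the sharp base $4$. The general case will then be reduced to this one.

\begin{proposition}\label{prop:gauss}
For every $N$ and every measurable $q:\R^N\to\Delta_k$, we have $\E\,\bad(q(X),q(Y),q(Z))\ge\frac49\,4^{-k}$.
\end{proposition}

The reason is that Gaussian space contains a large complete digraph. The next lemma is in the spirit of the classical bound for arc colourings of digraphs~\cite{HE}.

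\begin{lemma}\label{lem:digraph}
Colour the arcs $(i,j)$, $i\ne j$, of the complete digraph on $M$ vertices with $k$ colours. Then at least $M-2^k$ directed triangles are bad.
\end{lemma}

\begin{proof}
After deleting a vertex from each bad triangle, it suffices to prove $M\le2^k$ when no triangle is bad. We use induction on $k$. For $k=0$ there are no arcs, so $M\le1$.

Consider the arcs of colour $k$. They contain no path $u\to v\to w$ with $u\ne w$, since it would lie in a bad triangle. So a vertex with both an incoming and an outgoing arc of colour $k$ lies on a 2-cycle of this colour that meets no other such arc. Split the vertices into two classes, separating the two ends of each such 2-cycle. Put each remaining vertex in the first class if it has an outgoing arc of colour $k$, and in the second otherwise. No arc of colour $k$ lies inside a class. By induction, each class has at most $2^{k-1}$ vertices.
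\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
Let $M=3\cdot2^{k-1}$, and let $P_1,\dots,P_M$ be independent standard Gaussian vectors in $\R^N$. Put $X_{ij}=(P_i-P_j)/\sqrt2$, and colour each arc $(i,j)$ by an independent sample from $q(X_{ij})$. For distinct $i,j,l$, the triple $(X_{ij},X_{jl},X_{li})$ has the law of $(X,Y,Z)$. There are at most $M^3/3$ directed triangles, and by Lemma~\ref{lem:digraph} at least $M/3$ of them are always bad. So each is bad with probability at least $M^{-2}=\frac49\,4^{-k}$.
\end{proof}

In the presence of noise, the bound transfers to the cube without loss.

\begin{corollary}\label{cor:noisy}
Fix $k$ and $\eps,\eta\in(0,1)$. Obtain $x',y',z'$ from a random partition by resampling each of the $3N$ bits independently with probability $\eps$. There are $D$ and $\tau>0$ such that every $q:\{0,1\}^N\to\Delta_k$ with all $\Inf_i^{\le D}(q_c)\le\tau$ satisfies $\E\,\bad(q(x'),q(y'),q(z'))\ge\frac49\,4^{-k}-\eta$.
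\end{corollary}

\begin{proof}
As $\bad$ is multilinear, the expectation equals $\E\,\bad(Tq(x),Tq(y),Tq(z))$, where $T$ multiplies the coefficient of $\chi_S$ by $(1-\eps)^{|S|}$. The function $Tq$ takes values in $\Delta_k$ and is within $(1-\eps)^D$ of $Q=(Tq)^{\le D}$ in $L^2$. For large $D$, we may therefore replace $Tq$ by $\Pi Q$ at a cost of $\eta/2$. Now apply Theorem~\ref{thm:inv} to $\Gamma=\bad(\Pi\cdot,\Pi\cdot,\Pi\cdot)$, and then Proposition~\ref{prop:gauss} to $\Pi Q$.
\end{proof}

We turn to the case without noise. For motivation, suppose that a finite abelian group is LO coloured, with the solutions of one equation $a+b+c=t$ as edges. Let $A$ and $B$ be sets of colour $c$. Then $t-A-B$ has colours above $c$, and it has at least $\max(|A|,|B|)$ elements. The following function measures the failure of this inequality. For $\alpha,\beta,\gamma\in\Delta_k$, define
\[
\Psi(\alpha,\beta,\gamma)=\max\Bigl\{0,\ \max\bigl(\alpha'_c\beta'_c-\min(\alpha'_c,\beta'_c)\,\gamma'_{>c}\bigr)\Bigr\},
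\]
where the inner maximum is over $c\in[k]$ and all orderings $(\alpha',\beta',\gamma')$ of $(\alpha,\beta,\gamma)$. Note that $\Psi$ is Lipschitz. We need two lemmas about it. The first says that the inequality holds for low-degree parts; we prove it at the end of the section.

\begin{lemma}[Smoothing]\label{lem:smooth}
For every $k$ and $\eta>0$ there is $D^*$ such that the following holds. For every $N$ and $q:\{0,1\}^N\to\Delta_k$ there is $D\le D^*$ for which $Q=q^{\le D}$ satisfies
\[
\E\,\bad(q(x),q(y),q(z))\ \ge\ \E\,\Psi(\Pi Q(x),\Pi Q(y),\Pi Q(z))-\eta .
\]
\end{lemma}

The second turns densities back into colours.

\begin{lemma}[Rounding]\label{lem:round}
There is a measurable map $r:\Delta_k\to[k]$ such that $\Psi(\alpha,\beta,\gamma)\ge4^{-k}$ whenever $(r(\alpha),r(\beta),r(\gamma))$ is bad.
\end{lemma}

\begin{proof}
For $c\in[k+1]$, let $s_c=(2^{k+1-c}-1)/(2^k-1)$. Thus $s_1=1$, $s_{k+1}=0$ and $s_c-2s_{c+1}=1/(2^k-1)$. Let $r(\alpha)$ be the largest $c\in[k]$ with $\alpha_{\ge c}\ge s_c$.

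Suppose that $r(\alpha)=r(\beta)=c\ge r(\gamma)$. Then $\alpha_{>c}$, $\beta_{>c}$ and $\gamma_{>c}$ are all at most $s_{c+1}$. Hence $\alpha_c,\beta_c\ge s_c-s_{c+1}$, and
\[
\Psi(\alpha,\beta,\gamma)\ge\min(\alpha_c,\beta_c)\bigl(\max(\alpha_c,\beta_c)-\gamma_{>c}\bigr)\ge(s_c-s_{c+1})(s_c-2s_{c+1})\ge4^{-k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Take $D^*$ from Lemma~\ref{lem:smooth} with error $\eta/2$; this is the degree in the statement. Take $\tau$ from Theorem~\ref{thm:inv} with degree $D^*$, error $\eta/2$ and $\Gamma=\Psi(\Pi\cdot,\Pi\cdot,\Pi\cdot)$. Given $q$, let $Q$ be as in Lemma~\ref{lem:smooth}. Its influences are at most $\tau$. Therefore
\begin{align*}
\E\,\bad(q(x),q(y),q(z))&\ge\E\,\Psi(\Pi Q(X),\Pi Q(Y),\Pi Q(Z))-\eta\\
&\ge4^{-k}\Pr\bigl[(r\Pi Q(X),r\Pi Q(Y),r\Pi Q(Z))\text{ is bad}\bigr]-\eta,
\end{align*}
by Lemma~\ref{lem:round}. By Proposition~\ref{prop:gauss}, the last probability is at least $\frac49\,4^{-k}$.
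\end{proof}

It remains to prove the smoothing lemma. We use a random restriction at a scale found by pigeonhole, which is a standard device. The restriction is chosen so that what remains of $(x,y,z)$ is a triangle in a complete tripartite graph.

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Let $\theta\in(0,1)$ be small in terms of $k$ and $\eta$. Put $D_0=1$ and $\rho_j=\theta^2/D_j$, and let $D_{j+1}$ be the least integer above $D_j$ with $(1-3\rho_j/8)^{D_{j+1}}\le\theta^2$. Let $J=\lceil\theta^{-2}\rceil$ and $D^*=D_J$. Since $\sum_c\|q_c\|^2\le1$, some $j<J$ satisfies
\begin{equation}\label{eq:gap}
\sum_c\ \sum_{D_j<|S|\le D_{j+1}}\hat q_c(S)^2\le\theta^2 .
\end{equation}
Fix this $j$, and put $D=D_j$, $\rho=\rho_j$ and $Q=q^{\le D}$.

We generate the random partition in two stages. Independently for each $i\in[N]$, let $K_i$ be one uniformly random part with probability $1-\rho$, and a uniformly random pair of parts with probability $\rho$. Let $U,V,W$ be three independent strings of $N$ fair coins. If $K_i$ is a single part, then $i$ joins it. If $K_i$ is the pair $\{z,x\}$, $\{x,y\}$ or $\{y,z\}$, then $U_i$, $V_i$ or $W_i$, respectively, decides which of the two parts $i$ joins. The result is a random partition. Once $K$ is fixed,
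\[
x\text{ depends only on }(U,V),\qquad y\text{ only on }(V,W),\qquad z\text{ only on }(W,U).
\]

First we claim that, if $\mathcal F$ is any of $K$, $(K,U)$ and $(K,V)$, then
\begin{equation}\label{eq:reg}
\sum_c\bigl\|\E[q_c(x)\mid\mathcal F]-Q_c(x)\bigr\|^2\le3\theta^2 .
\end{equation}
Let $e_i=\E[\xi_i(x)\mid\mathcal F]$. The pairs $(e_i,\xi_i(x))$ are independent and have mean zero, and $\E[\chi_S(x)\mid\mathcal F]=\prod_{i\in S}e_i$. The conditional variance of $\xi_i(x)$ is $9/8$ if $x_i$ is decided by an unrevealed coin, and $0$ otherwise. Hence $\E e_i^2=\E e_i\xi_i(x)=\lambda$, where $\lambda=1-3\rho/4$ if $\mathcal F=K$, and $\lambda=1-3\rho/8$ in the other two cases. The left side of~\eqref{eq:reg} therefore equals
\[
\sum_c\sum_{|S|\le D}\hat q_c(S)^2(1-\lambda^{|S|})+\sum_c\sum_{|S|>D}\hat q_c(S)^2\lambda^{|S|}.
\]
The first sum is at most $\rho D=\theta^2$. The second is at most $2\theta^2$, by~\eqref{eq:gap} and the choice of $D_{j+1}$. This proves the claim. The corresponding statements for $y$ and $z$ follow by symmetry.

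Now let $\alpha=\E[q(x)\mid K]$, $\beta=\E[q(y)\mid K]$ and $\gamma=\E[q(z)\mid K]$. Define $\mathrm{err}(K)$ to be the sum of
\[
\E\Bigl[\bigl|\E[q_c(s)\mid K,C]-\E[q_c(s)\mid K]\bigr|\Bigm|K\Bigr]
\]
over $c\in[k]$, $s\in\{x,y,z\}$, and the two strings $C$ on which $s$ depends. By~\eqref{eq:reg}, each of these $6k$ terms has expectation at most $4\theta$. So $\E\,\mathrm{err}(K)\le24k\theta$.

Fix $K$ and $c$; until further notice, expectations are conditional on $K$. Put $a=q_c(x)$, $b=q_c(y)$ and $t=q_{>c}(z)$, and write $a_V$ for $\E[a\mid V]$, and so on. If $x$ and $y$ receive colour $c$ and $z$ receives no larger colour, then the triple is bad. Thus $\bad(q(x),q(y),q(z))\ge ab-abt$. Given $V$, the variables $a$ and $b$ are independent, so
\[
\E[ab]=\E[a_Vb_V]\ge\alpha_c\beta_c-\E|a_V-\alpha_c|-\E|b_V-\beta_c| .
\]
Since $a,b\le1$ and $t$ does not depend on $V$, we also have
\begin{align*}
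\E[abt]&\le\E[at]=\E[a_Ut]\le\alpha_c\gamma_{>c}+\E|a_U-\alpha_c|,\\
\E[abt]&\le\E[bt]=\E[b_Wt]\le\beta_c\gamma_{>c}+\E|b_W-\beta_c| .
\end{align*}
Together these give $\E\,\bad(q(x),q(y),q(z))\ge\alpha_c\beta_c-\min(\alpha_c,\beta_c)\gamma_{>c}-\mathrm{err}(K)$. This holds for every $c$ and, by symmetry, for every ordering of the parts. So the right side may be replaced by $\Psi(\alpha,\beta,\gamma)-\mathrm{err}(K)$.

Finally, average over $K$. As $\alpha\in\Delta_k$, the Euclidean distance from $\alpha$ to $\Pi Q(x)$ is at most its distance to $Q(x)$. By~\eqref{eq:reg}, this is at most $2\theta$ in expectation. The same holds for $\beta$ and $\gamma$. Since $\Psi$ is Lipschitz, the total error is $O_k(\theta)$, which is at most $\eta$ for small $\theta$.
\end{proof}

\section{Hardness reductions}\label{sec:red}

In this section we prove Theorem~\ref{thm:main}. A \emph{game} is a distribution on the edges $e=(u,v)$ of a bipartite multigraph, together with maps $\pi_e$ from a set of left labels to a set $[R]$ of right labels. A labelling $\sigma$ satisfies $e$ if $\pi_e(\sigma(u))=\sigma(v)$. The \emph{value} is the largest probability with which a labelling satisfies a random edge. A random left vertex is the left end of a random edge. The game is \emph{unique} if all the $\pi_e$ are bijections. The following was conjectured by Khot~\cite{Khot}.

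\begin{theorem}[Unique Games Theorem~\cite{UG}]\label{thm:ug}
For all $\eps,\delta\in(0,\frac12)$ there is $R$ such that it is NP-hard to distinguish unique games with $R$ labels of value at least $1-\eps$ from those of value at most $\delta$.
\end{theorem}

In a \emph{2-to-1} game, the left labels are $[2R]$ and every fibre of every $\pi_e$ has two elements. The game is \emph{rich} if, for each $u$, the fibres of a random edge at $u$ form a uniformly random perfect matching of $[2R]$.

\begin{conjecture}[Rich 2-to-1 Conjecture~\cite{BrKM}]\label{conj:rich}
For every $\delta>0$ there is $R$ such that it is NP-hard to distinguish rich 2-to-1 games with $R$ right labels of value $1$ from those of value at most $\delta$.
\end{conjecture}

This remains open, although the version without richness has been announced~\cite{TwoOne}. Every game has value at least $1/R$, so we may make $R$ large by making $\delta$ small.

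Both reductions have as vertices the pairs $(v,s)$, where $v$ is a right vertex and $s\subseteq[R]$. A labelling $\sigma$ gives a 2-colouring, in which $(v,s)$ has colour $2$ exactly when $\sigma(v)\in s$. A fractional colouring is a family of maps $f_v:\{0,1\}^R\to\Delta_k$. Both reductions end with the usual decoding step.

\begin{lemma}\label{lem:decode}
For each right vertex $v$, let $h_{v,1},\dots,h_{v,k}$ be non-negative functions on $\{0,1\}^R$ with sum at most $1$. Suppose that an $\eta$ fraction of the left vertices $u$ have a label $i$ and a colour $c$ with $\E_e\Inf^{\le D}_{\pi_e(i)}(h_{v,c})\ge\tau$, where $e=(u,v)$ is a random edge at $u$. Then the game has value at least $\eta\tau/D$.
\end{lemma}

\begin{proof}
Label each such $u$ by its $i$. By~\eqref{eq:total}, we can label $v$ at random so that each $b\in[R]$ has probability at least $\sum_c\Inf_b^{\le D}(h_{v,c})/D$.
\end{proof}

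For part (a), we plug Corollary~\ref{cor:noisy} into the standard reduction of Khot, Kindler, Mossel and O'Donnell~\cite{KKMO} and Raghavendra~\cite{Rag}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We may assume $\eps<\frac49$. Take a unique game from Theorem~\ref{thm:ug} with completeness $1-\eps/6$. Sample a left vertex $u$ and three independent edges $e_j=(u,v_j)$ at $u$. Sample $(x',y',z')$ as in Corollary~\ref{cor:noisy}, with noise $\eps/6$. Output the triple
\begin{equation}\label{eq:triple}
(v_1,\pi_{e_1}(x')),\qquad(v_2,\pi_{e_2}(y')),\qquad(v_3,\pi_{e_3}(z')).
\end{equation}
The 2-colouring given by $\sigma$ can be bad only if some $e_j$ is unsatisfied, or one of the three bits at $\sigma(u)$ is resampled. So YES instances have $\loss_2\le\eps$.

Let $\eta=\eps4^{-k}/2$, and take $D,\tau$ from Corollary~\ref{cor:noisy}. Given a fractional colouring, put $q^u(x)=\E_ef_v(\pi_e(x))$. Its loss is $\E_u\E\,\bad(q^u(x'),q^u(y'),q^u(z'))$. If the loss is below $\frac49\,4^{-k}-2\eta$, then an $\eta$ fraction of the $u$ have some $\Inf_i^{\le D}(q^u_c)>\tau$. By convexity, $\E_e\Inf^{\le D}_{\pi_e(i)}(f_{v,c})>\tau$ for these $u$. By Lemma~\ref{lem:decode}, this is impossible when $\delta<\eta\tau/D$.
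\end{proof}

For part (b), we follow~\cite{BrKM,BKLM} in passing a set to a random edge whose matching respects it. Say that $x\subseteq[2R]$ is \emph{compatible} with $e$ if it is a union of fibres of $\pi_e$. In a rich game, every set of even size is compatible with some edge at every left vertex. We need to know that influences survive this passage. Similar statements appear in~\cite{BrKM,BKLM}; we prove the version for our measure. Below, $C_D$ denotes constants that depend only on $D$, and $R$ is large in terms of $D$.

\begin{lemma}\label{lem:match}
Let $P:\{0,1\}^{2R}\to\R$ have degree at most $D$. Let $\pi:[2R]\to[R]$ be a random 2-to-1 map whose fibres form a uniformly random perfect matching, and put $P^\pi(s)=P(\pi^{-1}(s))$. Then $\E_\pi\|P^\pi\|^2\le C_D\|P\|^2$.
\end{lemma}

\begin{proof}
Let $|S|,|T|\le D$. We have $|\langle\chi_S^\pi,\chi_T^\pi\rangle|\le2^D$. This inner product vanishes unless every element of $S\triangle T$ is matched within $S\cup T$, since otherwise an independent factor of mean zero occurs exactly once. That event requires at least $|S\triangle T|/2$ matched pairs inside $S\cup T$, so it has probability at most $C_DR^{-|S\triangle T|/2}$. Now use
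\[
2|\hat P(S)\hat P(T)|\le\hat P(S)^2R^{(|S|-|T|)/2}+\hat P(T)^2R^{(|T|-|S|)/2}
\]
to obtain
\[
\E_\pi\|P^\pi\|^2\le C_D\sum_S\hat P(S)^2\sum_{|T|\le D}R^{-|T\setminus S|}.
\]
The inner sum is at most $2^D\sum_{b\le D}(2R)^bR^{-b}\le2^{2D+1}$.
\end{proof}

For $s\subseteq[R]$ with $|s|=j$, define
\[
\varphi(s)=\binom{2R}{2j}\binom Rj^{-1}\Bigl(\frac13\Bigr)^j\Bigl(\frac23\Bigr)^{R-j}.
\]
We note that $\varphi\le1$. This is clear for $j\in\{0,R\}$. Otherwise, let $p=j/R$ and $B=p^{-j}(1-p)^{-(R-j)}$. The standard estimates
\[
\binom Rj\ge\frac B{\sqrt{8Rp(1-p)}},\qquad\binom{2R}{2j}\le\frac{B^2}{\sqrt{4\pi Rp(1-p)}}
\]
show that the ratio of the binomial coefficients is at most $B$. Also $(1/3)^j(2/3)^{R-j}\le1/B$.

\begin{lemma}\label{lem:transfer}
Fix a left vertex $u$ of a rich 2-to-1 game, and functions $g_v:\{0,1\}^R\to[0,1]$. Let $G(x)=0$ if $|x|$ is odd. If $|x|$ is even, let $G(x)$ be the mean of $g_v(\pi_e(x))$ over a random edge $e=(u,v)$ at $u$, conditioned on being compatible with $x$. Then, for every $i\in[2R]$,
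\[
\Inf_i^{\le D}(G)\le C_D\Bigl(\bigl(\E_e\Inf_{\pi_e(i)}^{\le D}(\varphi g_v)\bigr)^{1/2}+R^{-1/2}\Bigr).
\]
\end{lemma}

\begin{proof}
By richness, a random edge at $u$ is compatible with a given set of size $2j$ with probability $\binom Rj/\binom{2R}{2j}$. Expanding the definition of $G$, we obtain, for every $P$,
\begin{equation}\label{eq:adjoint}
\langle G,P\rangle=\E_e\langle\varphi g_v,P^{\pi_e}\rangle .
\end{equation}
Take $P=\sum_{S\ni i,\,|S|\le D}\hat G(S)\chi_S$, so that $\langle G,P\rangle=\|P\|^2=\Inf_i^{\le D}(G)\le1$. For each $l\ne i$, write $P=\xi_iA_l+\xi_i\xi_lB_l$, where $A_l$ and $B_l$ have degree at most $D-1$ and do not involve $i$ or $l$. Then $\|A_l\|\le1$ and $\sum_l\|B_l\|^2\le D$.

Given $e$, let $l$ be the partner of $i$, and let $b=\pi_e(i)$. Then $P^{\pi_e}=\xi_bA_l^{\pi_e}+\xi_b^2B_l^{\pi_e}$, where neither $A_l^{\pi_e}$ nor $B_l^{\pi_e}$ involves $b$. The first summand is a combination of the $\chi_S$ with $b\in S$ and $|S|\le D$. For the second, we use $0\le\varphi g_v\le1$ and $\E\xi_b^2=1$. This gives
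\[
\langle\varphi g_v,P^{\pi_e}\rangle\le\Inf_b^{\le D}(\varphi g_v)^{1/2}\,\|A_l^{\pi_e}\|+\|B_l^{\pi_e}\| .
\]
By richness, $l$ is uniform, and given $l$ the matching of the other $2R-2$ labels is uniform. So Lemma~\ref{lem:match} gives $\E_e\|A_l^{\pi_e}\|^2\le C_D$ and $\E_e\|B_l^{\pi_e}\|^2\le C_D/R$. The lemma follows from~\eqref{eq:adjoint} and Cauchy--Schwarz.
\end{proof}

Sets of odd size are compatible with no edge, whereas Theorem~\ref{thm:low} concerns all partitions. Here the order on the colours helps: a single new colour at the bottom takes care of all the odd sets.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Take a game from Conjecture~\ref{conj:rich}. Sample a left vertex $u$, and a random partition $(x,y,z)$ of $[2R]$ conditioned on all three parts having even size. Independently sample edges $e_1,e_2,e_3$ at $u$, conditioned on being compatible with $x,y,z$, respectively. Output the triple~\eqref{eq:triple}, with $x,y,z$ in place of $x',y',z'$.

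Suppose that $\sigma$ satisfies every edge. By compatibility, $\sigma(v_1)\in\pi_{e_1}(x)$ if and only if $\sigma(u)\in x$, and likewise for $y$ and $z$. So exactly one vertex of each triple has colour $2$, and $\loss_2=0$.

For soundness, fix a fractional colouring. For each $u$, define a fractional colouring $q^u$ of $\{0,1\}^{2R}$ with the $k+1$ colours $0,1,\dots,k$. Sets of odd size get colour $0$. For a set $x$ of even size, $q^u(x)$ is the mean of $f_v(\pi_e(x))$ over the edges at $u$ compatible with $x$. A partition of $[2R]$ has either no odd parts or exactly two, and in the latter case it is never bad. The former case has probability $p_0=(1+3^{1-2R})/4\le0.26$. Hence the loss is
\[
p_0^{-1}\,\E_u\E\,\bad(q^u(x),q^u(y),q^u(z)),
\]
where $(x,y,z)$ is now an unconditioned random partition.

Let $A=\frac49\,16^{-k-1}$ and $\eta=A/50$. Take $D,\tau$ from Theorem~\ref{thm:low} for $k+1$ colours. Suppose that the loss is below $16^{-k}/10$, and hence below $(A-2\eta)/0.26$. Then an $\eta$ fraction of the $u$ have some $\Inf_i^{\le D}(q^u_c)>\tau$.

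We have $q_0^u=\frac12-\frac12\prod_i(\frac13-\frac{2\sqrt2}3\xi_i)$, so $\Inf_i^{\le D}(q_0^u)\le(2R)^D9^{D-2R}$. For large $R$ this is below $\tau$, and so $c\ne0$. Apply Lemma~\ref{lem:transfer} with $g_v=f_{v,c}$. For large $R$, it gives $\E_e\Inf_{\pi_e(i)}^{\le D}(\varphi f_{v,c})\ge\tau'$, where $\tau'=(\tau/(2C_D))^2$. By Lemma~\ref{lem:decode}, the game has value at least $\eta\tau'/D$. This bound depends only on $k$, so it is impossible when $\delta$ is small enough.
\end{proof}

\section{Colouring algorithms}\label{sec:alg}

In this section we prove Theorem~\ref{thm:alg}. We begin by recalling the parity algorithm of~\cite{HMNZ}.

\begin{proof}[Proof of Theorem~\ref{thm:alg}(b)]
Let $L$ be the space of $\F_2$-valued assignments that sum to zero on every edge. Give colour $k$ to the vertices at which all of $L$ vanishes. In any LO 2-colouring, the indicator of colour $1$ belongs to $L$. So an edge contains at most one such vertex.

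Sample $s^1,\dots,s^{k-2}$ independently and uniformly from $L$. Give every other vertex $v$ the least colour $i$ with $s^i(v)=1$, or colour $k-1$ if there is none. An edge with a vertex of colour $k$ is not bad. On any other edge, $L$ projects onto all four vectors of even weight. At the first $i$ for which $s^i$ is non-zero on the edge, two vertices receive colour $i$, and the third receives a larger colour. So the edge is bad with probability at most $4^{-(k-2)}$.
\end{proof}

Linear equations cannot tolerate errors, so for part (a) we round a semidefinite program instead. The idea of colouring real numbers by sign and scale comes from~\cite{HMNZ,LNR}.

\begin{proof}[Proof of Theorem~\ref{thm:alg}(a)]
Find a unit vector $w_0$ and vectors $w_v$ with $\langle w_v,w_0\rangle=\|w_v\|^2=:p_v$ that minimise the mean of $\|w_a+w_b+w_c-w_0\|^2$ over the edges $(a,b,c)$. If $\loss_2(H)\le\eps$, then the optimum is at most $4\eps$, and we can find a solution of value at most $5\eps$. Sample a standard Gaussian vector $g$, and put
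\[
t_v=p_v-\tfrac13+\langle g,w_v-p_vw_0\rangle .
\]
Let $S$ be the least power of two with $S\ge4\sqrt k$. Let $I_j$ be the closed interval with endpoints $S(-\frac12)^j$ and $S(-\frac12)^{j+1}$, so that $I_0\supset I_1\supset\cdots$. Give $v$ colour $k-j$ if $t_v\in I_j\setminus I_{j+1}$ with $0\le j\le k-2$, and colour $1$ otherwise.

First consider an \emph{exact} edge, that is, one with $w_a+w_b+w_c=w_0$. Its three vectors are pairwise orthogonal, $p_a+p_b+p_c=1$ and $t_a+t_b+t_c=0$. If two of the three numbers lie in $I_j\setminus I_{j+1}$, then the third lies outside $I_j$. So the edge can be bad only if some $t_v$ lies outside $I_0$, or all three lie in $I_{k-1}$.

The first event has probability at most $6e^{-2k}=O(4^{-k})$, because each $t_v$ has mean in $[-\frac13,\frac23]$ and variance at most $\frac14$. For the second, we may assume that $I_{k-1}\subseteq[-\frac16,\frac16]$, since otherwise $k$ is bounded. If some $p_v=0$, then $t_v=-\frac13$ and the event is empty. Otherwise $(t_a,t_b)$ has density
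\[
\frac1{2\pi\sqrt{p_ap_bp_c}}\exp\Bigl(\frac12-\sum_{v\in\{a,b,c\}}\frac{(t_v+1/3)^2}{2p_v}\Bigr).
\]
When all $|t_v|\le\frac16$, this is at most $\prod_vp_v^{-1/2}e^{-1/(72p_v)}=O(1)$. So the second event has probability $O(|I_{k-1}|^2)=O(k4^{-k})$.

For a general edge, the probability of being bad is a function of the Gram matrix of $w_0,w_a,w_b,w_c$, which ranges over a compact set. This function is continuous. Indeed, each $t_v$ either has a density or is one of the constants $-\frac13$ and $\frac23$, and these are not endpoints of any $I_j$. So there is $\zeta_k>0$ such that every edge with $\|w_a+w_b+w_c-w_0\|^2\le\zeta_k$ is bad with probability $O(k4^{-k})$. The other edges have total weight at most $5\eps/\zeta_k$, which is at most $4^{-k}$ for small $\eps$.
\end{proof}

\section{Lower bounds for relaxations}\label{sec:gap}

We finish with a lower bound in terms of $n$ that needs no complexity assumption. A \emph{vector solution} to a hypergraph is a solution of the semidefinite program above in which every edge is exact. An \emph{integer solution} assigns integers to the vertices so that every edge sums to $1$. It yields solutions over every finite field as well, and it suffices for finding a not-all-equal 2-colouring~\cite{BG}. For LO colouring, even the two together do not help beyond a constant factor.

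\begin{theorem}\label{thm:gap}
For every $k\ge1$ there is a 3-uniform hypergraph on $n\le2^{3k+2}$ vertices that has both a vector solution and an integer solution, but no LO $k$-colouring. In particular, it needs more than $\frac13\log_2n$ colours.
\end{theorem}

\begin{proof}
Let $M=2^k+1$ and $T_c=\{t\in\mathbb Z:|t|<2^{c-1}\}$. Note that $1-t-t'\in T_{c+1}$ for all $t,t'\in T_c$. The vertices are the triples $(i,j,t)$ with distinct $i,j\in[M]$ and $t\in T_{k+1}$. There are at most $2^{3k+2}$ of them. The edges are the sets
\[
\{(i,j,t),\ (j,l,t'),\ (l,i,t'')\}\qquad\text{with $i,j,l$ distinct and }t+t'+t''=1 .
\]
The last coordinate is an integer solution. For orthonormal $w_0,e_1,\dots,e_M$, the vectors $(w_0+e_i-e_j)/3$ form a vector solution.

Suppose that there is an LO $k$-colouring. Colour the arc $(i,j)$ with the largest $c\in[k]$ for which some vertex $(i,j,t)$ with $t\in T_c$ has colour at least $c$. Suppose that the arcs $(i,j)$ and $(j,l)$ of a directed triangle both receive $c$, with witnesses $t,t'\in T_c$. By maximality, both witnesses have colour exactly $c$. So $(l,i,1-t-t')$ has colour above $c$, and hence so does the arc $(l,i)$. Thus no directed triangle is bad, which contradicts Lemma~\ref{lem:digraph}.
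\end{proof}

Two questions remain. Is the base in Theorem~\ref{thm:main}(b) also $4$? The only loss in our argument is in Lemma~\ref{lem:round}. And can the logarithmic lower bound be turned into a hardness result in terms of $n$? This would need an encoding much shorter than the long code, whose size here is doubly exponential in $k$ or worse.

\end{document}
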